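\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Hamiltonian Subsets, Dense Subgraphs and Koml\'os's Problem in Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koml\'os conjectured in 1981 that, among graphs of minimum degree at least $d$, the complete graph $K_{d+1}$ has the fewest Hamiltonian subsets, that is, vertex sets of cycles. Kim, Liu, Sharifzadeh and Staden (2017) proved this for large $d$.

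We solve the corresponding problem for \emph{oriented} graphs of large minimum out-degree $d$. The minimum is attained by a regular tournament on $2d+1$ vertices and equals $2^{2d+1}-2^{(4/3+o(1))d}$. An oriented graph which does not have such a tournament as a strong component has at least $(5/4-o(1))2^{2d+1}$ Hamiltonian subsets. The main tool is a random walk which quickly leaves every small set. It shows that a digraph with at most exponentially many Hamiltonian subsets has a subgraph on $O(d)$ vertices with almost the same minimum out-degree.
\end{abstract}

\section{Introduction}

\paragraph{Hamiltonian subsets}
A set of vertices in a graph is \emph{Hamiltonian} if it is the vertex set of a cycle. Many cycles can have the same vertex set, so it is harder to find many Hamiltonian subsets than to find many cycles. In 1981 Koml\'os proposed the following.

\begin{conjecture}[Koml\'os, see \cite{KLSS}]
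Every graph of minimum degree at least $d$ has at least as many Hamiltonian subsets as $K_{d+1}$.
\end{conjecture}

Tuza \cite{Tuza} gave a lower bound which is exponential in $d$. The conjecture was later proved for large $d$, by a combination of the regularity method and sublinear expanders.

\begin{theorem}[Kim, Liu, Sharifzadeh, Staden \cite{KLSS}]\label{thm:klss}
For all sufficiently large integers $d$, every graph of average degree at least $d$ has at least as many Hamiltonian subsets as $K_{d+1}$.
\end{theorem}

Cambie, Gao and Liu \cite{CGL} obtained bounds which also take the order and the structure of the graph into account.

\paragraph{Oriented graphs}
In a digraph $D$ we call a set Hamiltonian if it is the vertex set of a directed cycle, and we write $h(D)$ for the number of such sets. Dense digraphs can be acyclic, so the natural assumption is on the minimum out-degree. We are interested in \emph{oriented graphs}, which are the digraphs without cycles of length two. The smallest oriented graphs of minimum out-degree $d$ are the regular tournaments on $2d+1$ vertices, and Koml\'os's problem takes the following form.

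\begin{question}\label{q:main}
How many Hamiltonian subsets must an oriented graph of minimum out-degree $d$ have? Is the minimum attained by a regular tournament on $2d+1$ vertices?
\end{question}

We know of no earlier result which determines even the exponential growth rate of this minimum. There are two difficulties. First, the in-degrees are unrestricted, and the expansion arguments used for sparse graphs in \cite{KLSS} are not available. Second, it is not clear where $2d$ independent binary choices should come from. Take the complete $d$-ary tree of depth $d+1$, direct it away from the root, and join each leaf to all its ancestors except its parent (compare \cite{BS}). This oriented graph has minimum out-degree $d$ and no cycle longer than $d+2$. The factor two is delicate for paths as well: Thomass\'e conjectured that there is always a path of length $2d$, and Cheng and Keevash \cite{CK} found one of length $3d/2$.

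\paragraph{Our results}
We answer Question~\ref{q:main} for all large $d$. Throughout, $o(1)$ denotes a function of $d$ alone which tends to zero.

\begin{theorem}\label{thm:main}
Let $D$ be an oriented graph of minimum out-degree at least $d$. Then some strong component of $D$ is a regular tournament on $2d+1$ vertices, or
\[h(D)\ge \left(\tfrac54-o(1)\right)2^{2d+1}.\]
\end{theorem}

This also gives the second term of the minimum.

\begin{corollary}\label{cor:main}
The minimum of $h(D)$ over oriented graphs of minimum out-degree at least $d$ is
\[2^{2d+1}-2^{(4/3+o(1))d}.\]
For large $d$, every minimiser has exactly one non-trivial strong component, and this is a regular tournament on $2d+1$ vertices.
\end{corollary}

The first step of the proof is a reduction to dense digraphs. It does not use the absence of cycles of length two.

\begin{theorem}\label{thm:dense}
For all $0<\eps<1$ and $K>1$ there is $C$ such that the following holds for large $d$. Every digraph $D$ with minimum out-degree at least $d$ and $h(D)\le K^d$ has a subgraph on at most $Cd$ vertices with minimum out-degree at least $(1-\eps)d$.
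\end{theorem}

\paragraph{Structure of this paper}
Section~\ref{sec:prelim} contains notation and tools. In Section~\ref{sec:walk} we prove Theorem~\ref{thm:dense}. In Section~\ref{sec:stability} we deduce that an oriented graph with few Hamiltonian subsets has a subgraph close to a regular tournament on $2d+1$ vertices. This subgraph may be too small by $o(d)$ vertices. In Section~\ref{sec:exact} we remove this error with a second random walk, and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and non-empty, with no loops or parallel arcs. Paths and cycles are directed. We write $\delta^+(D)$ for the minimum out-degree and $\delta^0(D)$ for the minimum of all in- and out-degrees. An oriented graph $D$ has at least $2\delta^+(D)+1$ vertices. Passing to a subgraph does not increase $h$. The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$.

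We use the following observation twice. Suppose that every non-empty $Y\subseteq X$ contains a vertex with at least $r$ out-neighbours outside $Y$. Remove such vertices from $X$ one at a time and reverse the order of removal. We obtain an ordering of $X$ in which
\begin{equation}\label{eq:order}
\text{every vertex has at least $r$ out-neighbours that come later or lie outside $X$.}
\end{equation}

Our first lemma bounds the order of a digraph in terms of $h$.

\begin{lemma}\label{lem:order}
A strongly connected digraph $D$ on $n$ vertices with $\delta^+(D)\ge2$ satisfies $h(D)\ge n/2$.
\end{lemma}

\begin{proof}
It suffices to show that the functions $\varphi\colon V(D)\to\R$ which sum to zero on every Hamiltonian subset form a space of dimension at most $n/2$. Given such a $\varphi$, give each arc $uv$ the weight $\varphi(u)$. Every closed walk has weight zero. By strong connectivity there is a function $p$ with $p(v)-p(u)=\varphi(u)$ for all arcs $uv$. This $p$ is constant on each out-neighbourhood, and $\varphi$ is its image under a fixed linear map. The out-neighbourhoods cover $V(D)$ and have size at least two, so the functions which are constant on each of them form a space of dimension at most $n/2$.
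\end{proof}

Let $H(y)=-y\log_2y-(1-y)\log_2(1-y)$. The next inequality is well known (see \cite{Top}). We include a proof because we need the cases of equality.

\begin{lemma}\label{lem:entropy}
For $y\in[0,1]$ we have $H(y)\ge4y(1-y)$, with equality only if $y\in\{0,1/2,1\}$.
\end{lemma}

\begin{proof}
The difference $f$ is symmetric about $1/2$ and satisfies $f(0)=f(1/2)=f'(1/2)=0$. As $f''(y)=8-1/(y(1-y)\ln2)$, there is $y_0\in(0,1/2)$ such that $f$ is strictly concave on $[0,y_0]$ and strictly convex on $[y_0,1/2]$. Convexity gives $f>0$ on $[y_0,1/2)$, and then concavity gives $f>0$ on $(0,y_0]$.
\end{proof}

A bipartite graph of density $p$ between $A$ and $B$ is \emph{$\eps$-regular} if the density between any $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$ is within $\eps$ of $p$. For such a $B'$, all but at most $\eps|A|$ vertices of $A$ have at least $(p-\eps)|B'|$ neighbours in $B'$. We use the degree form of the directed regularity lemma.

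\begin{lemma}[Alon, Shapira \cite{AS}; see \cite{KKO}]\label{lem:reg}
For every $\eps>0$ there is $M$ such that, for every $\rho\in[0,1]$, every digraph $G$ of sufficiently large order $n$ has a spanning subgraph $G'$ and a vertex partition $V_0,V_1,\dots,V_k$ with $k\le M$ satisfying the following.
\begin{enumerate}[label=(\roman*)]
\item $|V_0|\le\eps n$, and $V_1,\dots,V_k$ have equal size and are independent in $G'$.
\item The out-degrees of any vertex in $G$ and in $G'$ differ by at most $(\rho+\eps)n$.
\item For distinct $i,j\ge1$, the arcs of $G'$ from $V_i$ to $V_j$ form an $\eps$-regular graph whose density is $0$ or at least $\rho$.
\end{enumerate}
\end{lemma}

It comes with a standard greedy embedding.

\begin{lemma}\label{lem:embed}
Let $1/m\ll\eps\ll\eta,\rho$, and let $V_1,\dots,V_k$ be disjoint sets of $m$ vertices in a digraph. Let $j_1,\dots,j_N$ be a cyclic sequence with $N\ge3$ such that, for all $t$, we have $j_t\ne j_{t+1}$ and the arcs from $V_{j_t}$ to $V_{j_{t+1}}$ form an $\eps$-regular graph of density at least $\rho$. For each index $j$ which occurs, say $n_j$ times, let $U_j\subseteq V_j$ have size at least $n_j+\eta m$. Then there is a cycle $v_1\dots v_N$ with $v_t\in U_{j_t}$ for all $t$.
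\end{lemma}

\begin{proof}
Choose $v_1\in U_{j_1}$ with at least $\rho\eta m/2$ out-neighbours in $U_{j_2}$ and at least as many as $\rho\eta m/2$ in-neighbours in $U_{j_N}$. Set aside a set $Y$ of $\lceil\eps m\rceil$ of these in-neighbours. Call a vertex free if it is outside $Y$ and has not been chosen. Each $U_j$ will always have at least $\eta m/2$ free vertices. Suppose that $v_t$ has more than $\eps m$ free out-neighbours in $U_{j_{t+1}}$, as is the case for $t=1$. If $t<N-2$, one of them has at least $\rho\eta m/4$ free out-neighbours in $U_{j_{t+2}}$, and we take it as $v_{t+1}$. If $t=N-2$, one of them has an out-neighbour in $Y$, and we close the cycle.
\end{proof}

Finally we need a criterion for Hamiltonicity. A digraph on $n$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$.

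\begin{theorem}\label{thm:robust}
Let $1/n\ll\nu\ll\tau\ll\eta<1$, and let $G$ be a digraph on $n$ vertices.
\begin{enumerate}[label=(\roman*)]
\item \textup{(K\"uhn, Osthus, Treglown \cite{KOT})} If $G$ is a robust $(\nu,\tau)$-outexpander and $\delta^0(G)\ge\eta n$, then $G$ has a Hamilton cycle.
\item \textup{(K\"uhn, Osthus \cite[Lemma 13.1]{KO})} If $G$ is oriented and $\delta^0(G)\ge2n/5$, then $G$ is a robust $(\nu,\tau)$-outexpander.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ham}
Let $1/n\ll\mu\ll\eta<1$, and let $G$ be a digraph on $n$ vertices with $\delta^0(G)\ge\eta n$. If $G$ has an oriented subgraph $G'$ on at least $(1-\mu)n$ vertices with $\delta^0(G')\ge2n/5$, then $G$ has a Hamilton cycle.
\end{corollary}

\begin{proof}
Take $\mu\ll\nu\ll\tau\ll\eta$. By (ii), $G'$ is a robust $(\nu,\tau)$-outexpander. Hence $G$ is a robust $(\nu/2,2\tau)$-outexpander, and (i) applies.
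\end{proof}

\section{An escaping random walk}\label{sec:walk}

In this section we prove Theorem~\ref{thm:dense}. If there is no small dense subgraph, we construct a random walk which is very unlikely to stay for long in any given set of $O(d)$ vertices. The first cycle closed by this walk is then very unlikely to have any given vertex set, so there must be many possible vertex sets. We start by removing all long cycles.

\begin{lemma}\label{lem:short}
For all $0<\eps<1$ and $K>1$ there is $L$ such that the following holds for large $d$. If $\delta^+(D)\ge d$ and $h(D)\le K^d$, then $D$ has a subgraph $G$ with $\delta^+(G)\ge(1-\eps/2)d$ and no cycle longer than $Ld$.
\end{lemma}

\begin{proof}
Delete arcs until all out-degrees equal $d$, and pass to a strong component which no arc leaves. By Lemma~\ref{lem:order} it has at most $2K^d$ vertices. Let $p=(4K)^{-2/\eps}$, choose $L$ with $(1-p)^L\le1/(2K)$, and delete each vertex independently with probability $p$. A given vertex loses more than $\eps d/2$ out-neighbours with probability at most $2^dp^{\eps d/2}=(2K)^{-d}$. A given set of more than $Ld$ vertices survives with probability at most $(2K)^{-d}$. A union bound over all vertices and all Hamiltonian subsets finishes the proof.
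\end{proof}

Fix $\eps$ and $K$, let $L$ and $G$ be given by Lemma~\ref{lem:short}, and put
\[a=\lfloor\eps d/8\rfloor,\qquad\sigma=10L/\eps,\qquad z=(2K)^{10/\eps},\qquad m=\lceil z\sigma e^{z\sigma}\rceil.\]
For large $d$ we have $a\ge\eps d/10$, so $Ld\le\sigma a$. We prove Theorem~\ref{thm:dense} with $C=m$. Suppose that $G$ has no subgraph as required. Then every non-empty set of at most $ma$ vertices contains a vertex with at least $\eps d/2\ge4a$ out-neighbours outside it. For each set $X$ of at most $ma$ vertices, fix an ordering as in \eqref{eq:order} with $r=4a$.

\begin{definition}\label{def:walk}
The walk $(x_t)_{t\ge0}$ on $G$ starts at an arbitrary vertex. At time $t$, a vertex is \emph{available} if it is not among the last $a$ terms of $x_0,\dots,x_t$. The walk is divided into \emph{rounds} of $m$ \emph{trips} each. It keeps a set $X$, which is reset to $\emptyset$ at the start of each round.
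\begin{itemize}
\item If $x_t$ has at least $a$ available out-neighbours outside $X$, let $F$ consist of $a$ of them, selected by a fixed rule. Choose $x_{t+1}$ uniformly from $F$ and add all of $F$ to $X$. This ends the current trip.
\item Otherwise, choose $x_{t+1}$ uniformly from the last $a$ available out-neighbours of $x_t$ in the ordering of $X$. We call this an \emph{inner step}.
\end{itemize}
\end{definition}

The first step of a round is of the first kind, and afterwards the current vertex lies in $X$. At an inner step, $x_t$ therefore has at least $4a-a-a=2a$ available out-neighbours later in $X$. So the step is well defined and moves forward by more than $a$ places. Since $|X|\le(m-1)a$ during a trip, each trip has at most $m$ steps and each round has at most $m^2$ steps.

\begin{lemma}\label{lem:escape}
Let $S$ be a set of at most $Ld$ vertices. For every $t$,
\[\Pr[x_{t+1},\dots,x_{t+a}\in S\mid x_0,\dots,x_t]\le z^{2m^2-a}.\]
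\end{lemma}

\begin{proof}
Give a sequence of $N$ steps the \emph{value} $z^N$ if all of them end in $S$, and the value $0$ otherwise. Consider a history which ends at the start of a trip, with $i$ trips left in the round and with $|S\setminus X|\le R$. Let $\Phi(i,R)$ be the supremum, over such histories, of the expected value of these $i$ trips, and put $\Phi(0,R)=1$. We claim that, for $1\le i\le m$,
\begin{equation}\label{eq:phi}
\Phi(i,R)\le\left(\frac{ze^{z\sigma}R}{ai}\right)^i.
\end{equation}
The inner steps of a trip move forward in a fixed ordering. Hence there are at most $|S|^k/k!$ sequences of $k$ inner steps in $S$, each of probability at most $a^{-k}$. The inner steps determine $F$. If $|F\cap S|=y$, then the last step of the trip ends in $S$ with probability $y/a$, and $|S\setminus X|$ drops by $y$. Thus
\[\Phi(i,R)\le\sum_{k\ge0}\frac{(z\sigma)^k}{k!}\cdot\max_{0\le y\le R}\frac{zy}{a}\,\Phi(i-1,R-y).\]
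This gives \eqref{eq:phi} for $i=1$. The induction step follows from $y\left(\frac{R-y}{i-1}\right)^{i-1}\le(R/i)^i$, which is the inequality of arithmetic and geometric means.

By \eqref{eq:phi} and the choice of $m$, a round has expected value at most $1$ given the past. Let $M_i$ be the product of the values of the first $i$ rounds starting at time $t$ or later. Then $(M_i)$ is a non-negative supermartingale with $M_0=1$. If $x_{t+1},\dots,x_{t+a}\in S$, then $M_i\ge z^{a-2m^2}$ for some $i$. The lemma follows from the maximal inequality for non-negative supermartingales.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Run the walk until it first repeats a vertex. It closes a cycle whose length is greater than $a$, as it only moves to available vertices, and at most $Ld$. If this cycle has vertex set $S$, then for some $v\in S$ the $a$ steps after the first visit to $v$ all end in $S$. Summing the bound of Lemma~\ref{lem:escape} over $S$ and $v$ gives
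\[1\le h(G)\cdot Ld\cdot z^{2m^2-a}\le K^d\cdot Ld\cdot z^{2m^2}(2K)^{-d}.\]
As $L$, $z$ and $m$ do not depend on $d$, this is false for large $d$.
\end{proof}

\section{Stability}\label{sec:stability}

From now on we consider oriented graphs. Given $d$, a \emph{$\beta$-kernel} of $D$ is a non-empty set $X$ of at most $2d+1$ vertices with $\delta^0(D[X])\ge(1-\beta)d$. Note that $|X|\ge2(1-\beta)d+1$.

\begin{proposition}\label{prop:stability}
For every $\beta>0$ there is $\gamma=\gamma(\beta)>0$ such that, for large $d$, every oriented graph $D$ with $\delta^+(D)\ge(1-\gamma)d$ and $h(D)\le4^{d+1}$ has a $\beta$-kernel.
\end{proposition}

Let us explain where the number $4$ comes from. Suppose that all out-degrees equal $d$, and let $\pi$ be a stationary distribution of the simple random walk. A walk of length $d$ visits $v$ on average $y_v=d\pi_v=\sum_{u\to v}\pi_u$ times. As $D$ is oriented, $\sum_v\pi_vy_v\le1/2$. A random set containing each $v$ independently with probability $y_v$ therefore has entropy
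\[\sum_vH(y_v)\ge4d\sum_v\pi_v(1-y_v)\ge2d.\]
As in the dense case of \cite{KLSS}, we use regularity to turn vertex sets into cycles. For a different use of the stationary distribution under a minimum out-degree condition, see Christoph and Steiner \cite{CS}.

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Choose $\gamma\ll\xi\ll\beta$. By deleting arcs we may assume that all out-degrees are at most $d$. Theorem~\ref{thm:dense} with $K=5$ gives a subgraph $G$ on $n\le Cd$ vertices with $\delta^+(G)\ge(1-2\gamma)d$, where $C\ge1$ depends only on $\gamma$. Choose
\[1/d\ll\eps\ll\eta\ll\rho=\gamma/C\]
and apply Lemma~\ref{lem:reg}. Let $m=|V_1|$, and let $p_{ij}$ be the density of $G'$ from $V_i$ to $V_j$, with $p_{ii}=0$. Put $\delta=(1-4\gamma)d$. Then $p_{ij}+p_{ji}\le1$ and $q_i:=\sum_jp_{ij}\ge\delta/m$.

Let $I$ be a closed communicating class of the Markov chain with transition probabilities $p_{ij}/q_i$, and let $\pi$ be its stationary distribution. For $j\in I$ put $y_j=\delta\pi_j/m$. Stationarity gives $0<y_j\le\sum_i\pi_ip_{ij}\le1$, and hence
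\begin{equation}\label{eq:mean}
\sum_{j\in I}\pi_jy_j\le\sum_{i,j\in I}\pi_i\pi_jp_{ij}\le\frac12.
\end{equation}

We first count cycles. The weights $(1-2\eta)\delta\pi_ip_{ij}/q_i$ form a circulation on $I$, which is a non-negative combination of at most $k^2$ cycles. Round the coefficients down and add a closed walk of length at most $k^2$ through all of $I$. An Euler tour of the resulting multidigraph uses only pairs with $p_{ij}\ge\rho$. It visits each $j\in I$ some number $n_j$ of times, where $|n_j-(1-2\eta)y_jm|\le k^2$.

By Lemma~\ref{lem:embed}, any sets $U_j\subseteq V_j$ of size $n_j+\lceil\eta m\rceil$, for $j\in I$, contain a cycle which misses exactly $\lceil\eta m\rceil$ vertices of each of them. Therefore
\[h(D)\ge\prod_{j\in I}\binom{m}{n_j+\lceil\eta m\rceil}\binom{m}{\lceil\eta m\rceil}^{-1}.\]
Since $km\le Cd$ and $\eta\ll\gamma/C$, Stirling's formula and the uniform continuity of $H$ give
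\[2d+2\ge\log_2h(D)\ge m\sum_{j\in I}H(y_j)-\gamma d=\delta\sum_{j\in I}\pi_j\frac{H(y_j)}{y_j}-\gamma d.\]
Put $g(y)=H(y)/y-4(1-y)$. Together with \eqref{eq:mean}, this yields $\sum_j\pi_jg(y_j)\le10\gamma$.

By Lemma~\ref{lem:entropy}, $g$ is non-negative on $(0,1]$ and vanishes only at $1/2$ and $1$. It is continuous and tends to infinity at $0$. As $\gamma\ll\xi$, the indices $j$ for which $y_j$ is further than $\xi$ from both $1/2$ and $1$ have $\pi$-measure at most $\xi$. If $s$ is the measure of those with $y_j\ge1-\xi$, then \eqref{eq:mean} gives
\[(1-\xi-s)(1/2-\xi)+s(1-\xi)\le1/2,\]
so $s\le3\xi$. Thus $J=\{j\in I:|y_j-1/2|\le\xi\}$ has measure at least $1-4\xi$.

Let $Y=\bigcup_{j\in J}V_j$. From $m\sum_jy_j=\delta$ we get $|Y|\le(2+O(\xi))d$. A step of the stationary chain starts and ends in $J$ with probability at least $1-8\xi$, and $\pi_i/q_i\le(1/2+\xi)m^2/\delta^2$ for $i\in J$. So the number of arcs in $Y$ is at least
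\[m^2\sum_{i,j\in J}p_{ij}\ge\frac{(1-8\xi)\delta^2}{1/2+\xi}=(2-O(\xi))d^2.\]
It follows that $|Y|=(2\pm O(\xi))d$ and that $Y$ has $O(\xi)d^2$ non-adjacent pairs. Out-degrees are at most $d$, so all but $O(\sqrt\xi)d$ vertices of $Y$ have at least $(1-\sqrt\xi)d$ out-neighbours and at most $\sqrt\xi d$ non-neighbours in $Y$. These vertices also have at least $(1-O(\sqrt\xi))d$ in-neighbours in $Y$. Delete the other vertices, and then $O(\xi)d$ more so that at most $2d+1$ remain. The result is a $\beta$-kernel.
\end{proof}

\section{The exact result}\label{sec:exact}

We fix $\alpha=2^{-140}$, and then choose in turn
\[\beta\ll\alpha,\qquad\gamma=\gamma(\beta),\qquad\beta'\ll\alpha,\beta,\gamma,\qquad\kappa\ll\alpha,\gamma,\gamma(\beta'),\]
where $\gamma(\cdot)$ is given by Proposition~\ref{prop:stability}. We assume that $d$ is large in terms of these constants.

\begin{definition}
A \emph{core} is a set $X$ of at most $2d+1$ vertices which contains a specified $\beta$-kernel $X^0$ and satisfies $\delta^0(D[X])\ge\alpha d$. Its \emph{deficiency} is $j(X)=2d+1-|X|\le2\beta d$. An \emph{ear} of $X$ is a path with two distinct ends in $X$ whose interior is non-empty and disjoint from $X$.

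A set $U\subseteq X$ is \emph{typical} if $|U|\le1.1d$, every vertex of $X$ has at least $\alpha d/3$ in-neighbours and out-neighbours in $U$, and every vertex of $X^0$ has at least $0.47d$ in-neighbours and out-neighbours in $U\cap X^0$.
\end{definition}

\begin{lemma}\label{lem:core}
Let $u_1,v_1,\dots,u_k,v_k$ be distinct vertices of a core $X$, where $0\le k\le\beta d$. Then $(1-o(1))2^{|X|-2k}$ typical sets contain these vertices. For each such set $U$, adding new arcs $u_1v_1,\dots,u_kv_k$ to $D[U]$ gives a Hamilton cycle through all the new arcs.
\end{lemma}

\begin{proof}
By Chernoff's inequality, the proportion of subsets of $X$ which are not typical is at most $e^{-cd}$, where $c>0$ depends only on $\alpha$. As $\beta\ll\alpha$, this is $o(2^{-2k})$, which proves the first statement.

In $D[U]$, merge each pair $u_i,v_i$ into one vertex with the in-neighbours of $u_i$ and the out-neighbours of $v_i$, discarding loops. We obtain a digraph $G$ on $n\le1.1d$ vertices with $\delta^0(G)\ge\alpha d/3-2k\ge\alpha n/4$. The unmerged vertices of $U\cap X^0$ induce an oriented graph $G'$ with $\delta^0(G')\ge0.47d-2k\ge2n/5$. It has at least $0.8d$ vertices and misses at most $3\beta d$ vertices of $G$. Now apply Corollary~\ref{cor:ham}.
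\end{proof}

In particular, a typical set is Hamiltonian, and it has a spanning path from any of its vertices to any other. It remains Hamiltonian if we add the interiors of at most $\beta d$ disjoint ears whose ends it contains. So our aim is to find a core of deficiency zero.

\begin{proposition}\label{prop:core}
Every oriented graph $D$ with $\delta^+(D)\ge d$ and $h(D)\le3\cdot4^d$ has a core on $2d+1$ vertices.
\end{proposition}

We first show how this implies our main results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:core} and Lemma~\ref{lem:core}, every oriented graph of minimum out-degree at least $d$ has at least $(1-o(1))2^{2d+1}$ Hamiltonian subsets.

We may assume that $h(D)\le3\cdot4^d$. Let $X$ be a core on $2d+1$ vertices. It contains $(1-o(1))2^{2d+1}$ Hamiltonian subsets. If no arc leaves $X$, then $D[X]$ is a regular tournament and a strong component. Otherwise let $uw$ be an arc leaving $X$, and let $R$ be the set of vertices reachable from $w$ in $D-X$. If there is an arc from $R$ to $X\setminus\{u\}$, then $X$ has an ear. If not, then $\delta^+(D[R])\ge d-1$. In both cases there are at least $(1-o(1))2^{2d-1}$ Hamiltonian subsets not contained in $X$, by Lemma~\ref{lem:core} and by the first paragraph respectively.
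\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A tournament on $2d+1$ vertices has at most $2^{2d+1}$ Hamiltonian subsets, so the statement on minimisers follows from Theorem~\ref{thm:main}. It remains to show that the largest number of non-Hamiltonian subsets of a regular tournament on $2d+1$ vertices is $2^{(4/3+o(1))d}$.

For the lower bound, let $m$ be the largest odd integer with $3m\le2d+1$. Replace each vertex of a directed triangle by a regular tournament on $m$ vertices. The result is regular, and the $(2^m-1)^2$ sets which meet exactly the first two parts are not Hamiltonian. A regular tournament on $2r+1$ vertices extends to one on $2r+3$ vertices: split it into sets $P$ and $Q$ of sizes $r+1$ and $r$, and add vertices $u,v$ with $u\to P\to v\to Q\to u$ and $v\to u$. We repeat this until there are $2d+1$ vertices.

For the upper bound we use a fingerprint argument in the style of Kleitman and Winston \cite{KW}. Strong tournaments on at least three vertices have Hamilton cycles \cite{Cam}. So a non-Hamiltonian set of size at least two splits into non-empty sets $A$ and $B$ with all arcs between them directed from $A$ to $B$. Start with a set $F$ consisting of one vertex of $A$, and write $B'$ for the common out-neighbourhood of $F$. While adding some vertex of $A$ to $F$ decreases $|B'|$ by more than $\sqrt d$, add it. At the end $|F|\le\sqrt d+1$, so there are $2^{o(d)}$ possible sets $F$. Let $A'$ consist of the vertices outside $B'$ which send arcs to all but at most $\sqrt d$ vertices of $B'$. Then $B\subseteq B'$ and $A\subseteq A'\cup B'$.

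If $|B'|\ge d^{3/4}$, then averaging the out-degrees in $A'$ and the in-degrees in $B'$ gives
\[|A'|/2+|B'|\le d+o(d)\qquad\text{and}\qquad|B'|/2+|A'|\le d+o(d).\]
Hence $|A'\cup B'|\le(4/3+o(1))d$. If $|B'|<d^{3/4}$, then $A\cup B$ lies in the union of $B'$ and the in-neighbourhood of a vertex of $B$, which has size $d+o(d)$. In both cases $A\cup B$ lies in one of $2^{o(d)}$ sets of size at most $(4/3+o(1))d$.
\end{proof}

In the rest of this section we prove Proposition~\ref{prop:core}. By deleting arcs we may assume that all out-degrees equal $d$. Suppose for a contradiction that every core has deficiency at least one. The number of arcs leaving a core $X$ is at least
\begin{equation}\label{eq:leaving}
d|X|-\binom{|X|}2=\frac{j(X)|X|}{2}.
\end{equation}
We shall see that many of these arcs lead towards other cores. We follow them at random from core to core, and show that the core at which we get stuck accounts for almost $2^{2d+1}$ Hamiltonian subsets. Doing this twice gives the contradiction.

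Take a maximal family of disjoint $\beta$-kernels. It is non-empty by Proposition~\ref{prop:stability}. While some vertex outside all members of the family has at least $\alpha d$ in-neighbours and at least $\alpha d$ out-neighbours in one member, add it to that member. By our assumption no member reaches $2d+1$ vertices, so we end with a family of disjoint cores. From now on, \emph{core} means a member of this family, and the vertices in no core are called \emph{ordinary}. We have two properties, the second by Proposition~\ref{prop:stability} and maximality.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p1} For every core $X$, an ordinary vertex has fewer than $\alpha d$ in-neighbours or fewer than $\alpha d$ out-neighbours in $X$.
\item\label{p2} Every non-empty set of ordinary vertices contains a vertex with at least $\gamma d$ out-neighbours outside it.
\end{enumerate}

For a core $X$, define $B(X)$ as follows. Start with the union of all other cores, and repeatedly add an ordinary vertex $v$ with at least $\kappa d$ out-neighbours in the current set, for as long as possible. We call these out-neighbours the \emph{$X$-successors} of $v$. A path which follows $X$-successors visits its ordinary vertices in reverse order of addition, so their order is determined by $X$ and by their set. An arc from $X$ to $B(X)$ is \emph{escaping}.

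Let $T(X)=V(D)\setminus(X\cup B(X))$, and let $Q(X)$ be the number of arcs from $X$ to $T(X)$. Each vertex of $T(X)$ is ordinary and has fewer than $\kappa d$ out-neighbours in $B(X)$. Call it \emph{final} if it has at least $\gamma d/4$ out-neighbours in $X$. By \ref{p2} and \eqref{eq:order}, we can order $T(X)$ so that every vertex which is not final has at least $\gamma d/4$ later out-neighbours in $T(X)$.

An \emph{ear pair} $(X,E)$ consists of a core $X$ and the set $E$ of interior vertices of an ear of $X$, where at most one vertex of $E$ is not ordinary. By Lemma~\ref{lem:core}, an ear pair gives at least $2^{|X|-3}$ Hamiltonian sets $U\cup E$ with $U\subseteq X$ typical. Such a set determines the pair, as $X$ is the only core which it meets more than once. Since $h(D)\le3\cdot4^d$, we obtain
\begin{equation}\label{eq:ears}
\sum_{\text{ear pairs }(X,E)}2^{-j(X)}\le12.
\end{equation}

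\begin{claim}\label{cl:cover}
Let $X$ be a core, and let $Z$ be a set of vertices which meets all but at most $\sqrt d$ escaping arcs of $X$. Then $j(X)\le3|Z|/\kappa$. If $|Z|\le\kappa d/2$, then moreover $Q(X)<j(X)d/10$ and $j(X)\le5|Z|/2$.
\end{claim}

\begin{proof}
Write $j=j(X)$ and $T=T(X)$. As $j\le d$, we may assume that $|Z|\le\kappa d/2$.

We first show that $j\le2\beta'd$. The set $(X\cup T)\setminus Z$ induces a subgraph of minimum out-degree at least $(1-2\kappa)d$, so it contains a $\beta'$-kernel $X'$. By maximality of our family, $X'$ meets $X^0$. Every vertex of $X'\cap X^0$ has at most $2\beta d$ out-neighbours outside this intersection. So $|X'\cap X^0|\ge2(1-2\beta)d+1$ and $|X'\setminus X|\le4\beta d$. Hence every vertex of $X'$ has at least $\alpha d$ in-neighbours and out-neighbours in $X$. By \ref{p1} we have $X'\subseteq X$, and so $j\le2\beta'd$.

Suppose that $Q(X)\ge jd/10$. Put $k=\lceil j/120\rceil$ and $q=j/(20\alpha)$, and note that $q$ and $2k$ are at most $\gamma d/8$. We build disjoint ears of $X$ through $T$, one at a time. Call $w\in T$ \emph{accessible} if there is a path $xw$ or $xow$ on unused vertices, with $x\in X$ and $o\in T$. To build an ear, choose an accessible vertex uniformly at random, and take such a path to it by a fixed rule. While the current vertex is not final, move to a uniformly random unused later out-neighbour in $T$. From a final vertex, move to an unused out-neighbour in $X$ by a fixed rule. We start another ear if and only if fewer than $k$ random choices have been made so far.

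Every random choice has at least $q$ options. Indeed, at the start of an ear we have used at most $2(k-1)$ vertices in each of $X$ and $T$. They meet at most $6(k-1)d\le jd/20$ arcs from $X$ to $T$, so at least $jd/20$ such arcs have both ends unused. If all heads of these arcs have fewer than $\alpha d$ in-neighbours in $X$, then there are at least $q$ heads. Otherwise, by \ref{p1}, some head has at least $(1-\alpha-\kappa)d-2k\ge q$ unused out-neighbours in $T$. In both cases at least $q$ vertices are accessible. After that the ear moves forward in the ordering of $T$ until it returns to $X$, so each step has at least $\gamma d/4-2k\ge q$ options.

We obtain at most $k$ ears, using some number $s\ge k$ of random choices. The union $E$ of their interiors has size at most $2s$. Given $E$ and $s$, the outcome is determined by specifying which $s$ vertices were chosen at random and to which ear each belongs. So there are at most $(4k)^s$ outcomes, and a given set $E$ occurs with probability at most
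\[\sum_{s\ge k}(4k/q)^s\le\sum_{s\ge k}(80\alpha)^s\le(160\alpha)^k.\]
Thus at least $(160\alpha)^{-k}$ different sets $E$ occur. By Lemma~\ref{lem:core}, and since $j\le120k$,
\[h(D)\ge(160\alpha)^{-k}\,2^{|X|-2k-1}\ge4^d\left(2^{122}\cdot160\alpha\right)^{-k}>4^{d+1},\]
a contradiction. Hence $Q(X)<jd/10$.

Each vertex of $Z$ meets at most $|X|$ escaping arcs, and $|X|\ge d$. So \eqref{eq:leaving} gives $j/2\le j/10+|Z|+o(1)$. As $j$ and $|Z|$ are integers, $j\le5|Z|/2$.
\end{proof}

Taking $Z=\emptyset$ shows that every core has more than $\sqrt d$ escaping arcs.

Call an ear pair $(X,\{w\})$ \emph{special} if $j(X)\le6/\kappa$. By \eqref{eq:ears}, the number of special pairs is bounded independently of $d$. We can therefore fix $\omega=(\log d)^{3i}$, with $i$ a bounded positive integer, such that there is no special pair $(X,\{w\})$ for which the number of out-neighbours of $w$ in $X$ lies in $[\omega/\log d,\ \omega\log d]$.

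\begin{definition}\label{def:leaf}
A core $X$ is a \emph{leaf} if one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Some $x\in X$ is the tail of all but at most $\omega$ escaping arcs.
\item Some $w\in B(X)$ is the head of all but at most $2\omega$ escaping arcs, and has at least $\omega\log d$ out-neighbours in $X$.
\end{enumerate}
\end{definition}

\begin{claim}\label{cl:leaf}
For every leaf $X$ there are at least $(1-o(1))2^{2d+1}$ Hamiltonian subsets which meet $X$, and no other core, in more than one vertex.
\end{claim}

\begin{proof}
Write $j=j(X)$. Claim~\ref{cl:cover} with $|Z|=1$ gives $j\le2$ and $Q(X)<jd/10$. Call a path outside $X$, possibly a single vertex, \emph{flexible} if its first vertex has at least $\log d$ in-neighbours in $X$ and its last vertex has at least $\log d$ out-neighbours in $X$. It suffices to find $j$ disjoint flexible paths which together have at most one vertex that is not ordinary. Indeed, almost every $U\subseteq X$ is typical and contains at least four vertices from each of the $2j$ neighbourhoods in question. By Lemma~\ref{lem:core}, the union of such a $U$ with any subfamily of the paths is Hamiltonian. This gives $(1-o(1))2^{|X|+j}$ sets.

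If $Q(X)\ge\omega$, then $T(X)$ contains a flexible path. To see this, note that every head of an arc from $X$ to $T(X)$ starts an increasing path in $T(X)$ which ends at a final vertex. Different heads give different ear pairs, so by \eqref{eq:ears} there are at most $48$ heads. One of them has at least $\omega/48\ge\log d$ in-neighbours in $X$.

In case (a), the vertex $x$ has at least $\alpha d$ out-neighbours in $X$. So \eqref{eq:leaving} gives
\[jd/10>Q(X)\ge j|X|/2-(1-\alpha)d-\omega.\]
This rules out $j=2$. For $j=1$ it gives $Q(X)\ge\alpha d-\omega\ge\omega$, and we are done.

In case (b), let $w$ have $b^-$ in-neighbours and $b^+$ out-neighbours in $X$. By \eqref{eq:leaving},
\[b^-+2\omega+Q(X)\ge j|X|/2.\]
Thus $b^-\ge d/2$, and $w$ is a flexible path. If $j=2$, then $b^-+b^+\le|X|$ gives $Q(X)\ge b^+-2\omega\ge\omega$. So $T(X)$ contains a second flexible path, which avoids $w\in B(X)$.
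\end{proof}

It remains to find leaves. At ordinary vertices we use the random path of Knierim, Larcher, Martinsson and Noever \cite{KLMN}: move to a random unvisited vertex while many are available, and otherwise close a cycle as far back as possible.

\begin{definition}\label{def:route}
The \emph{random route} from a core $X_0$ starts with a uniformly random escaping arc of $X_0$, and continues as follows.
\begin{itemize}
\item Suppose that it is at an ordinary vertex $v$, and let $X$ be the last core it left. If at least $\kappa d/2$ of the $X$-successors of $v$ are unvisited, it moves to one of these uniformly at random. Otherwise it stops.
\item Suppose that it has just entered a core $X$ at a vertex $x$. If at least $\omega$ escaping arcs of $X$ have both ends unvisited, it chooses one of these uniformly at random, \emph{jumps} from $x$ to its tail, and follows it. Otherwise it stops.
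\end{itemize}
\end{definition}

A jump visits only its two ends. No vertex is visited twice, so the route eventually stops.

\begin{claim}\label{cl:route}
With probability $1-o(1)$, the random route from $X_0$ stops in a leaf other than $X_0$.
\end{claim}

\begin{proof}
Consider a cyclic sequence of distinct vertices, joined by arcs and by jumps inside cores, in which a core containing a jump contains no further vertex of the sequence. Such a sequence has at most one jump. Indeed, by Lemma~\ref{lem:core}, a jump in $X$ can be replaced by paths in $X$ with at least $2^{|X|-3}$ different vertex sets. So two jumps would give $h(D)\ge2^{3d}$.

This has two consequences. First, the route never returns to a core. After leaving a core $X$, the next core it enters is different from $X$ by the definition of $B(X)$. So the first return to a core, followed by a jump to the vertex at which that core was left, would close a sequence with two jumps.

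Second, let $X$ be the last core entered, at a vertex $x$, and let $P$ be the part of the route from its last vertex in the previous core to $x$. If the route stops at $x$, let $v$ be any vertex of $X\setminus\{x\}$. If it stops at an ordinary vertex, let $v$ be that vertex. In either case,
\begin{equation}\label{eq:back}
\text{every out-neighbour of $v$ visited before $x$ lies on $P$,}
\end{equation}
since an arc to an earlier vertex would again close a sequence with two jumps. Note that the route does enter some core, since before that all $X_0$-successors of the current vertex are unvisited.

\emph{Stopping at an ordinary vertex.} If the route stops at an ordinary vertex $v$, then more than $\kappa d/2$ of the $X$-successors of $v$ have been visited. None of them lies in $X$ or was visited after $x$, so by \eqref{eq:back} they lie on $P$. At most one of them is not ordinary. Let $w$ be the first ordinary one. Follow the route from its exit from $X$ to $v$, then the arc $vw$, and then $P$. This gives an ear pair $(X,E)$, where $E$ consists of ordinary vertices and $e=|E|\ge\kappa d/2$.

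Fix such a pair. There are at most $e2^e$ ways to choose $w$ and the part of $E$ visited before $x$. Given these choices and the history up to the visit to $w$, the order in which $E$ must be visited is determined. All but two vertices of $E$ must then be selected by steps with at least $\kappa d/2$ options. So the pair occurs with probability at most
\[e2^e\left(\frac2{\kappa d}\right)^{e-2}\le5^{-d}.\]
There are at most $h(D)\le3\cdot4^d$ ear pairs, so this case has probability $o(1)$.

\emph{Stopping in a core.} Suppose that the route stops at $x\in X$. We have seen that $X\ne X_0$. Consider the escaping arcs of $X$ whose tail is not $x$ and whose head has been visited. If there are none, then $X$ is a leaf by (a). Otherwise their heads lie on $P$ by \eqref{eq:back}. Let $w$ be the first of these heads, let $E$ consist of the vertices of $P$ from $w$ up to but excluding $x$, and put $e=|E|$. Then $(X,E)$ is an ear pair. Fewer than $\omega$ escaping arcs avoid $E\cup\{x\}$, so $j(X)\le3(e+1)/\kappa$ by Claim~\ref{cl:cover}.

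Fix such a pair and $w\in E$. If $w$ is ordinary, condition on the history up to the visit to $w$. Otherwise condition on the history up to the moment just before an escaping arc is chosen in the core containing $w$. In both cases the order in which $E$ must be visited is determined, and each prescribed arc is taken with conditional probability at most $1/\omega$. So $(X,E)$ occurs with probability at most $e\omega^{1-e}$. By \eqref{eq:ears}, the probability that $e\ge2$ is at most
\[12\max_{e\ge2}\ 2^{3(e+1)/\kappa}\,e\,\omega^{1-e}=o(1).\]

If $e=1$, then $(X,\{w\})$ is one of the boundedly many special pairs. By the same conditioning, it occurs with a given entry vertex $x$ with probability at most $1/\omega$. Suppose that $X$ is not a leaf. By (b) and the choice of $\omega$, either $w$ has fewer than $\omega/\log d$ out-neighbours in $X$, or more than $2\omega$ escaping arcs have a head other than $w$. In the first case there are fewer than $\omega/\log d$ possible vertices $x$. In the second case there is at most one, because $x$ must be the tail of all but fewer than $\omega$ of these arcs. So the pair occurs with probability $o(1)$, which proves the claim.
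\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Claim~\ref{cl:route}, applied to any core, gives a leaf. Applied to this leaf, it gives a second leaf. By Claim~\ref{cl:leaf} we have $h(D)\ge(4-o(1))4^d$, which contradicts $h(D)\le3\cdot4^d$.
\end{proof}

\section{Conclusion}

We have shown that, for large $d$, regular tournaments minimise the number of Hamiltonian subsets among oriented graphs of minimum out-degree $d$. As in Theorem~\ref{thm:klss}, the use of regularity means that $d$ has to be very large, and our proof says nothing about small $d$.

\begin{question}
Is the minimum attained by a regular tournament on $2d+1$ vertices for every $d$?
\end{question}

The constant $5/4$ in Theorem~\ref{thm:main} cannot be replaced by anything larger than $3/2$. To see this, add to a regular tournament on $2d+1$ vertices a new vertex with one in-neighbour and $d$ out-neighbours. We expect $3/2$ to be the correct value.

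Theorem~\ref{thm:dense} applies to all digraphs. So in any class closed under taking subgraphs, it reduces the problem of finding the exponential growth rate to dense digraphs. A natural next case is that of larger girth.

\begin{question}
For $g\ge4$, what is the largest $c_g$ such that every digraph of minimum out-degree $d$ with no cycle shorter than $g$ has at least $2^{(c_g-o(1))d}$ Hamiltonian subsets?
\end{question}

The $d$-th power of a directed cycle on $(g-1)d+1$ vertices shows that $c_g\le g-1$, and Corollary~\ref{cor:main} gives equality for $g=3$. A digraph on $n$ vertices has at most $2^n$ Hamiltonian subsets, so equality for a larger $g$ would imply the corresponding case of the Caccetta--H\"aggkvist conjecture in asymptotic form.

\end{document}
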